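\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.75cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ms}{\mathbb{S}}
\newcommand{\mcb}{\mathcal{B}}
\newcommand{\mcd}{\mathcal{D}}
\newcommand{\mce}{\mathcal{E}}
\newcommand{\mcg}{\mathcal{G}}
\newcommand{\mch}{\mathcal{H}}
\newcommand{\mcr}{\mathcal{R}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\tv}{\tilde{v}}
\newcommand{\wtg}{\widetilde{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Blow-up rate and location for the fractional Lane-Emden system]{Minimal energy solutions to the fractional Lane-Emden system:\\ blow-up rate and location in arbitrary bounded open sets}
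\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study minimal energy solutions to the system
\[(-\Delta)^s u = v^p, \quad (-\Delta)^s v = u^q \text{ in } \Omega \quad \text{and} \quad u = v = 0 \text{ in } \R^n \setminus \Omega\]
as $(p,q)$ tends, along a transversal line, to any point of the critical hyperbola.
Here $\Omega$ is an arbitrary bounded open set, and $(-\Delta)^s$ may be the spectral fractional Laplacian with $0<s<n/2$ or the restricted one.
We expand the minimal energy, find the exact blow-up rate, and prove that the solutions concentrate at a global minimum point of a Robin function, which depends nonlinearly on Green's function below the Serrin exponent.
We also obtain their limits away from that point.
Choi and Kim found these limits for $0<s<1$, $\min\{p,q\} \ge 1$ and smooth convex domains, and left the rate and the location open.
\end{abstract}

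\maketitle

\section{Introduction}
Let $\Omega$ be a nonempty bounded open subset of $\R^n$, $0<s<n/2$ and $\sigma = n-2s$.
We write $(-\Delta)^s$ for any of the Dirichlet operators of Subsection \ref{subsec-op}, among which are the spectral and the restricted fractional Laplacians.
This paper concerns the system
\begin{equation}\label{eq-main}
\begin{cases}
(-\Delta)^s u = v^{p_\ep} &\text{in } \Omega,\\
(-\Delta)^s v = u^{q_\ep} &\text{in } \Omega,\\
u,\, v \ge 0 &\text{in } \Omega,\\
u = v = 0 &\text{in } \R^n \setminus \Omega
\end{cases}
\end{equation}
when $(p_\ep,q_\ep)$ tends to a pair $(p,q)$ of positive numbers on the {\it critical hyperbola}
\[\frac{1}{p+1}+\frac{1}{q+1} = \frac{\sigma}{n}.\]
By symmetry we may assume $p \le q$, that is, $2s/\sigma < p \le (n+2s)/\sigma$.
We fix a direction of approach $\zeta \in \R$, and for small $\ep>0$ we set
\begin{equation}\label{eq-pq}
\frac{1}{p_\ep+1} = \frac{1}{p+1}+\zeta\ep \quad \text{and} \quad \frac{1}{q_\ep+1} = \frac{1}{q+1}+(1-\zeta)\ep.
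\end{equation}

\medskip
For the single equation with $s=1$ in a smooth domain, Han \cite{H} and Rey \cite{R} proved that minimal energy solutions blow up at a critical point of the Robin function, and computed the rate.
Flucher and Wei \cite{FW} showed by comparing energies that this point is a minimum point.
For related scalar problems in irregular domains, Flucher, Garroni and M\"uller \cite{FGM} identified the concentration point by extending the Robin function to the boundary.
The theorem of Han and Rey was carried over to the spectral fractional Laplacian by Choi, Kim and Lee \cite{CKL}, and recently to the restricted one by De Marchis, Ianni and Salda\~na \cite{DIS}.
See also \cite{DLS} for a construction of solutions concentrating at a minimum point, and \cite{DK} for energy asymptotics in the fractional Brezis-Nirenberg problem.

For the system with $s=1$ and $\zeta=0$, Guerra \cite{G} obtained the rate and a criticality condition for the blow-up point, assuming that $p \ge 1$ and $\Omega$ is smooth and convex.
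After partial progress in \cite{C}, Choi and Kim \cite{CK2} covered all $p$ and all smooth domains.
They exclude boundary blow-up by Pohozaev identities, and for some $n$ and $p$ one step is checked by computer.

The closest earlier work is the paper \cite{CK1} of Choi and Kim, on the spectral operator with $0<s<1$ and $\zeta=0$.
They proved that minimal energy solutions exist and blow up.
For $p \ge 1$ and smooth convex $\Omega$, they showed in \cite[Theorem 1.3]{CK1} that the blow-up point is interior, and found the limits of the solutions away from it.
The rate and the location were postponed, one stated difficulty being to define the regular part of an iterated Green's function.
To our knowledge, they have not been determined since for the system with $s \ne 1$.

Our aim is to determine both, and to remove the assumptions on $p$, $s$ and $\Omega$.

\medskip
Let $G$ be Green's function of $(-\Delta)^s$ in $\Omega$, and
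\[K(x) = g|x|^{-\sigma}, \quad g = \frac{\Gamma(\sigma/2)}{4^s\pi^{n/2}\Gamma(s)}, \quad H(x,y) = K(x-y)-G(x,y).\]
In Subsection \ref{subsec-green}, $G$ and $H$ are defined on all of $\R^n \times \R^n$; for Lipschitz $\Omega$, this amounts to extending $G$ by zero.
We denote by $I$, $\mcg$ and $\mch$ the integral operators with kernels $K(x-y)$, $G$ and $H$.
A {\it solution} to \eqref{eq-main} is a nonzero nonnegative pair $(u,v) \in L^{q_\ep+1}(\Omega) \times L^{p_\ep+1}(\Omega)$ such that $u = \mcg v^{p_\ep}$ and $v = \mcg u^{q_\ep}$ in $\Omega$.
Its energy is $(2s/n-\ep)\int_\Omega u^{q_\ep+1}$, as in \cite[Lemma 3.3]{CK1}.
Put
\[m = p+1, \quad r = \frac{q+1}{q}, \quad \alpha = \frac{n}{q+1}, \quad \beta = \frac{n}{p+1}, \quad \kappa = \min\{\sigma,\, \sigma p-2s\},\]
and let $\iota = 1$ if $p = n/\sigma$ and $\iota=0$ otherwise.
With $m_\ep = p_\ep+1$ and $r_\ep = (q_\ep+1)/q_\ep$, we define
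\[S_\ep = \inf_{f} \frac{\|f\|_{r_\ep}}{\|\mcg f\|_{m_\ep}}, \quad S = \inf_{f} \frac{\|f\|_{r}}{\|If\|_{m}} \quad \text{and} \quad M = S^{\frac{n}{2s}}.\]
Thus $1/S$ is the best constant in the Hardy-Littlewood-Sobolev (HLS) inequality.
By Lemma \ref{lem-exist}, minimal energy solutions $(u_\ep,v_\ep)$ exist and are bounded, and their energy is $(2s/n-\ep)S_\ep^{n/(2s-n\ep)}$.
Set
\[\alpha_\ep = \frac{2s(p_\ep+1)}{p_\ep q_\ep-1}, \quad \beta_\ep = \frac{2s(q_\ep+1)}{p_\ep q_\ep-1}, \quad \lambda_\ep = \|u_\ep\|_\infty^{1/\alpha_\ep},\]
choose any $x_\ep \in \Omega$ with $u_\ep(x_\ep) \ge (1-\ep)\|u_\ep\|_\infty$, and let
\[\tu_\ep = \lambda_\ep^{-\alpha_\ep}u_\ep(\lambda_\ep^{-1}\cdot+x_\ep), \quad \tv_\ep = \lambda_\ep^{-\beta_\ep}v_\ep(\lambda_\ep^{-1}\cdot+x_\ep).\]

The location of the blow-up is governed by the {\it Robin function}
\begin{equation}\label{eq-robin}
\mcr(\xi) = \begin{cases}
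H(\xi,\xi) &\text{if } p \ge n/\sigma,\\[1mm]
\displaystyle\int_{\R^n} \left[K(x-\xi)^{p+1}-G(x,\xi)^{p+1}\right] dx &\text{if } p< n/\sigma.
\end{cases}
\end{equation}
The second formula involves no regular part of an iterated Green's function.
In both cases $\mcr$ attains a positive minimum $\mcr_*$ on $\overline\Omega$ (Lemma \ref{lem-robin}).

The possible profiles form the set $\mcb$ of {\it bubbles}.
These are the pairs $(U,V)$ of positive, bounded, radially nonincreasing functions on $\R^n$ such that
\[U = IV^p, \quad V = IU^q, \quad U(0)=1, \quad \int U^{q+1} = M, \quad A := \int U^q<\infty.\]
For a bubble, $\int V^{p+1}=M$ and $U^q$ attains $S$. We associate to it the numbers
\[B = \begin{cases} \int V^p &\text{if } p>n/\sigma,\\ \sigma^{-1}|\ms^{n-1}|(gA)^p &\text{if } p=n/\sigma, \end{cases}
\qquad
b = \begin{cases} AB/M &\text{if } p \ge n/\sigma,\\ A^{m}/(mM) &\text{if } p<n/\sigma, \end{cases}\]
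\[\mce = (1-\zeta)\int \frac{U^{q+1}}{M}\log\frac{U^{q+1}}{M}+\zeta\int \frac{V^{p+1}}{M}\log\frac{V^{p+1}}{M},\]
and we let $b_*$ be the infimum of $b\,e^{\kappa\mce/n}$ over $\mcb$.

\begin{thm}\label{thm-1}
Let $\Omega \subset \R^n$ be any nonempty bounded open set, $0<s<n/2$, $2s/\sigma<p\le(n+2s)/\sigma$ and $\zeta \in \R$.
Let $(u_\ep,v_\ep)$ be minimal energy solutions to \eqref{eq-main}, and define $\Lambda_\ep>0$ by $\Lambda_\ep^\kappa = \kappa|\log\ep|^\iota/(n\ep)$.
\begin{enumerate}
\item We have $0<b_*<\infty$, and as $\ep \to 0$,
\[\log\frac{S_\ep}{S} = \frac{n\ep}{\kappa}\left[\log\left(b_*\mcr_*\Lambda_\ep^\kappa\right)+1+o(1)\right].\]
\item Every sequence $\ep \to 0$ has a subsequence along which $x_\ep \to x_0 \in \overline\Omega$ and $(\tu_\ep,\tv_\ep) \to (U,V) \in \mcb$ in $L^{q+1}(\R^n) \times L^{p+1}(\R^n)$.
The bubble $(U,V)$ attains $b_*$, and with its constant $b$,
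\begin{equation}\label{eq-rate}
\mcr(x_0) = \mcr_* \quad \text{and} \quad \frac{\ep\,\|u_\ep\|_\infty^{\kappa/\alpha}}{|\log\ep|^\iota} \to \frac{\kappa}{n}\, b\, \mcr_*.
\end{equation}
\item If every point of $\pa\Omega$ is regular in the sense of potential theory, for instance if $\Omega$ is Lipschitz, then $x_0 \in \Omega$.
\end{enumerate}
\end{thm}
\noindent Some condition is needed in (3), since for $n \ge 2$ deleting $x_0$ from $\Omega$ does not change the solutions.
Even for $s=1$ and smooth $\Omega$, the expansion in (1) and the global minimality of $x_0$ go beyond \cite{G,CK2}.

\medskip
The second theorem extends \cite[Theorem 1.3]{CK1} to the same generality.
It remains true when $x_0$ is an irregular boundary point.
\begin{thm}\label{thm-2}
Along the subsequence in Theorem \ref{thm-1} (2), we have $\lambda_\ep^\alpha v_\ep \to A\,G(\cdot,x_0)$ and
\[\begin{cases}
\lambda_\ep^\beta(\sigma\log\lambda_\ep)^{-\iota}\,u_\ep \to B\,G(\cdot,x_0) &\text{if } p \ge n/\sigma,\\[1mm]
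\lambda_\ep^{\alpha p}\,u_\ep \to A^p\,\wtg(\cdot,x_0) &\text{if } p<n/\sigma,
\end{cases}\]
locally uniformly in $\Omega\setminus\{x_0\}$. Here $\wtg(x,\xi) = \int_\Omega G(x,y)G(y,\xi)^p\,dy$.
\end{thm}

The set $\mcb$ is a single point whenever the HLS extremal is unique up to symmetries.
This is known for $p=q$ and hence for $p=1$ by Lieb \cite{Li}, for $s=1$ by \cite{HV}, and for all $s \ge 1$ by the recent preprint of Lu \cite{Lu}.
In these cases the limit in \eqref{eq-rate} holds for the whole family.
We do not prove uniqueness in the remaining cases with $s<1$, so there $b$ might depend on the subsequence.
The following form of the rate is free of this ambiguity.
\begin{cor}\label{cor-mass}
As $\ep \to 0$, without passing to a subsequence,
\[\begin{cases}
\displaystyle \frac1\ep\int_\Omega u_\ep^{q_\ep}\int_\Omega v_\ep^{p_\ep} \to \frac{nM}{\sigma\mcr_*} &\text{if } p>n/\sigma,\\[3mm]
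\displaystyle \frac{|\log\ep|}{\ep}\left(\int_\Omega u_\ep^{q_\ep}\right)^{p+1} \to \frac{nM}{g^p|\ms^{n-1}|\mcr_*} &\text{if } p=n/\sigma,\\[3mm]
\displaystyle \frac1\ep\left(\int_\Omega u_\ep^{q_\ep}\right)^{p+1} \to \frac{n(p+1)M}{\kappa\mcr_*} &\text{if } p<n/\sigma.
\end{cases}\]
\end{cor}

Taking $p=q$ and $\zeta=1/2$, we obtain a result for the single equation.
For minimal energy solutions, it replaces the critical point in \cite{CKL,DIS} by a global minimum point, and it needs neither smoothness nor $s<1$.
\begin{cor}\label{cor-single}
Let $u_\delta$ be a minimal energy solution to $(-\Delta)^su = u^{(n+2s)/\sigma-\delta}$, $u \ge 0$, in a bounded open set $\Omega$.
As $\delta \to 0+$, every limit of maximum points of $u_\delta$ minimizes $H(\xi,\xi)$ over $\overline\Omega$, and
\[\delta\,\|u_\delta\|_\infty^2 \to \frac{2nA^2}{\sigma M}\,\min_{\xi \in \overline\Omega}H(\xi,\xi),\]
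where $A$ and $M$ are those of the case $p=q$.
\end{cor}

We compare energies, in the spirit of \cite{FW,FGM}.
The main point is that the effect of $\Omega$ is contained in the quantity $\int[(If)^{p+1}-(\mcg f)^{p+1}]$, whose integrand is nonnegative.
It can therefore be bounded below by semicontinuity alone, wherever $f$ concentrates, and the rest of the energy is controlled by the HLS inequality.
No moving planes, Pohozaev identity or nondegeneracy of bubbles is needed.
On the other hand, minimality is essential here, whereas \cite{CK2,DIS} also treat solutions whose energy is only asymptotically minimal.

\medskip
Section \ref{sec-pre} introduces the operators, Green's function and the Robin function.
Section \ref{sec-blow} deals with existence and blow-up, and Section \ref{sec-decay} with uniform decay of the rescaled solutions.
Theorem \ref{thm-1} is proved in Section \ref{sec-thm1}, and the other results in Section \ref{sec-thm2}.
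Appendix \ref{app} contains the proofs of two lemmas on Green's function.

\bigskip
\noindent\textbf{Notations.}

\noindent - Integrals and the norms $\|\cdot\|_t$ are taken over $\R^n$ unless a set is indicated. Solutions are extended by zero.

\noindent - $B(x,\rho)$ is the open ball, $\chi_D$ is the characteristic function of $D$, and $\la x\ra = 1+|x|$.

\noindent - For kernels, $(k\circ k')(x,y) = \int k(x,z)k'(z,y)dz$. A function $h$ on $\R^n$ is identified with the kernel $h(x-y)$.

\noindent - $C$ and $c$ are positive constants which may change from line to line.

\noindent - The following identities are used freely:
\[\alpha+\beta = \sigma, \quad \frac1r-\frac1m = \frac{2s}{n} = \frac{pq-1}{(p+1)(q+1)}, \quad \alpha m = \sigma p-2s, \quad q(\sigma p-2s) = n+2sm.\]
Since $q \ge (n+2s)/\sigma$, they give $q\kappa>n$.

\section{Preliminaries}\label{sec-pre}
\subsection{Fractional Laplacians}\label{subsec-op}
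Fix $a \in (0,2]$ and $\theta>0$ with $a\theta = 2s$.
Let $X_t$ be the isotropic $a$-stable process with generator $-(-\Delta)^{a/2}$, and $T = \inf\{t>0: X_t \notin \Omega\}$.
If $-L$ is the generator of the process killed at time $T$, our operator $(-\Delta)^s$ is $L^\theta$.
The choice $a=2$ gives the spectral fractional Laplacian of \cite{CK1}, which for integer $s$ is the polyharmonic operator with Navier conditions.
The choice $\theta=1$ gives the restricted fractional Laplacian.

The transition density of $X_t$ is $h_t(x) = t^{-n/a}h_1(t^{-1/a}x)$, where $h_1$ is positive, continuous, radially decreasing and $O(|x|^{-n-a})$.
Moreover $K = \Gamma(\theta)^{-1}\int_0^\infty t^{\theta-1}h_t\,dt$.
The density of the killed process is given by Hunt's formula
\begin{equation}\label{eq-hunt}
k^0_t(x,y) = h_t(x-y)-\mathbb{E}_y\left[h_{t-T}(X_T-x);\,T<t\right] \quad \text{for } x,y \in \Omega.
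\end{equation}
We extend it by zero outside $\Omega\times\Omega$.
It is symmetric, continuous on $(0,\infty)\times\Omega\times\Omega$, and satisfies $0 \le k_t^0 \le h_t$ and $k^0_t\circ k^0_{t'} = k^0_{t+t'}$; see \cite[Chapter 2]{CZ} and \cite[Section 2]{CS}.

A point $\xi\notin\Omega$ is {\it regular} if $\mathbb{P}_\xi(T=0)=1$. For $a=2$ this is the classical notion.
We have $\mathbb{P}_\xi(T \le \rho^a) \ge \mathbb{P}_\xi(X_{\rho^a}\notin\Omega) \ge c\rho^{-n}|B(\xi,\rho)\setminus\Omega|$.
By Blumenthal's zero-one law, $\xi$ is thus regular if $\R^n\setminus\Omega$ has positive upper density at $\xi$.
This applies to a.e. $\xi\notin\Omega$, to every $\xi\notin\overline\Omega$, and to every boundary point of a Lipschitz set.

\subsection{Green's functions}\label{subsec-green}
For $\delta,\delta'>0$ with $\delta+\delta'<t$, the kernel $h_\delta\circ k^0_{t-\delta-\delta'}\circ h_{\delta'}$ is continuous on $\R^n\times\R^n$ and at most $h_t$.
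It is nondecreasing in $\delta$ and $\delta'$, by the semigroup property and $k^0_t \le h_t$. We define
\[k_t = \lim_{\delta,\delta' \to 0}h_\delta\circ k^0_{t-\delta-\delta'}\circ h_{\delta'}, \quad d_t = h_t-k_t,\]
\[G = \frac{1}{\Gamma(\theta)}\int_0^\infty t^{\theta-1}k_t\,dt, \quad H = \frac{1}{\Gamma(\theta)}\int_0^\infty t^{\theta-1}d_t\,dt.\]
These kernels are symmetric and nonnegative, and $G+H=K$.
On $\Omega\times\Omega$ we have $k_t=k_t^0$, so that $G$ is the kernel of $L^{-\theta}$ there.

\begin{lem}\label{lem-green}
\begin{enumerate}
\item $H$ is lower semicontinuous on $\R^n\times\R^n$.
\item If $\xi$ is regular, then $k_t(\xi,\cdot)=0$ for all $t>0$, and so $G(\xi,\cdot)=0$.
\item The functions $H(\cdot,y)$, $y \in \Omega$, are uniformly bounded and equicontinuous on compact subsets of $\Omega$.
\item For all $x,y \in \R^n$ and $t,\delta,\delta'>0$,
\begin{equation}\label{eq-super}
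(h_\delta\circ d_t\circ h_{\delta'})(x,y) \le d_{t+\delta+\delta'}(x,y).
\end{equation}
If $x \in \Omega$ or $x$ is regular, then also
\begin{equation}\label{eq-super1}
(d_t\circ h_\delta)(x,y) \le d_{t+\delta}(x,y).
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
(1) Each $d_t$ is a supremum of continuous functions. Now apply Fatou's lemma.

(2) Let $\delta,\delta'<t/4$. Then $k^0_{t-\delta-\delta'}(x,y) \le h_{t/4}(0)\int k^0_{t/4}(x,z)dz$, so the Markov property gives
\[k_t(\xi,y) \le h_{t/4}(0)\,\mathbb{P}_\xi\left(X_\tau \in \Omega \text{ for all } \tau \in [\delta,t/4]\right).\]
The right-hand side tends to $0$ as $\delta \to 0$.

(3) For each $\rho>0$, $h_t(z)$ is bounded and uniformly continuous on $\{t>0,\ |z| \ge \rho\}$.
By \eqref{eq-hunt}, on a compact subset of $\Omega$ the functions $d_t(\cdot,y)$ are bounded by $C\min\{1,t^{-n/a}\}$ and have a modulus of continuity independent of $t$ and $y \in \Omega$.
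Since $\theta<n/a$, the claim follows by integration in $t$.

(4) By (2), $k_t=k_t^0$ a.e. Hence $h_\delta\circ k_t\circ h_{\delta'} \ge k_{t+\delta+\delta'}$, which is \eqref{eq-super}.
For $x \in \Omega$,
\[(k_t\circ h_\delta)(x,y) = \lim_{\delta' \to 0}(h_{\delta'}\circ k^0_{t-\delta'}\circ h_\delta)(x,y) \ge k_{t+\delta}(x,y),\]
which is \eqref{eq-super1}. For regular $x$, both sides of \eqref{eq-super1} equal $h_{t+\delta}(x-y)$.
\end{proof}

At irregular boundary points $H$ need not be continuous.
The next lemma, proved in Appendix \ref{app}, serves as a substitute.
\begin{lem}\label{lem-mean}
Let $\xi \in \R^n$, and let $\mu_j,\nu_j$ be probability densities which are radially nonincreasing about $\xi$ and converge weakly to the Dirac mass $\delta_\xi$.
\begin{enumerate}
\item For a.e. $x$, we have $\mch\mu_j(x) \le CH(x,\xi)$ and $\mch\mu_j(x) \to H(x,\xi)$. Here $C$ is independent of $x$ and $j$.
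\item If $H(\xi,\xi)<\infty$, then $\int\nu_j\,\mch\mu_j \to H(\xi,\xi)$.
\end{enumerate}
\end{lem}

\subsection{The Robin function}
We will often use the elementary inequalities
\begin{equation}\label{eq-elem}
z^py \le z^m-(z-y)^m \le mz^py \quad \text{for } 0 \le y \le z.
\end{equation}
\begin{lem}\label{lem-robin}
The function $\mcr:\R^n \to (0,\infty]$ is lower semicontinuous, finite in $\Omega$ and infinite at regular points.
In particular, it attains a positive minimum $\mcr_*$, and does so only in $\overline\Omega$.
\end{lem}
\begin{proof}
Lower semicontinuity follows from Lemma \ref{lem-green} (1) and Fatou's lemma.
At a regular point, $\mcr$ equals $K(0)$ or $\int K^m$, and both are infinite because $\sigma m>n$.

Let $p \ge n/\sigma$. Finiteness in $\Omega$ follows from Lemma \ref{lem-green} (3).
Positivity holds because $k_t \le |\Omega|h_{t/2}(0)^2<h_t(0)$ for large $t$.

Let $p<n/\sigma$. Then $\mcr(\xi) \ge \int_{\R^n\setminus\Omega}K(x-\xi)^mdx>0$.
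For $\xi \in \Omega$, the integrand in \eqref{eq-robin} is at most $mK^pH \le CK^p$ near $\xi$, and at most $K^m$ elsewhere.
It is integrable since $\sigma p<n<\sigma m$.
\end{proof}

\section{Existence and Blow-up}\label{sec-blow}
The arguments of this section are those of \cite[Sections 3 and 4]{CK1}, arranged so that no regularity of $\Omega$ is used.
We write
\[Q_\ep(f) = \frac{\|f\|_{r_\ep}}{\|\mcg f\|_{m_\ep}} \quad \text{and} \quad w_{\lambda,\xi} = \lambda^{n/r}w(\lambda(\cdot-\xi)),\]
so that $Iw_{\lambda,\xi} = \lambda^\beta(Iw)(\lambda(\cdot-\xi))$.
Recall that $\mcg f$ vanishes a.e. outside $\Omega$ and depends only on $f\chi_\Omega$.

\begin{lem}\label{lem-exist}
For small $\ep>0$, minimal energy solutions to \eqref{eq-main} exist.
Any such solution is bounded, is continuous in $\Omega$, and satisfies
\[Q_\ep(u_\ep^{q_\ep}) = S_\ep \quad \text{and} \quad M_\ep := \int u_\ep^{q_\ep+1} = \int v_\ep^{p_\ep+1} = S_\ep^{\frac{n}{2s-n\ep}}.\]
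Moreover, $\limsup_{\ep \to 0}S_\ep \le S$.
\end{lem}
\begin{proof}
The bounded kernel $G\chi_{\{|x-y|>\delta\}}$ defines a compact operator from $L^{r_\ep}(\Omega)$ to $L^{m_\ep}(\Omega)$.
By Young's inequality, its distance to $\mcg$ is at most $\|K\|_{L^t(B(0,\delta))}$ with $1/t = \sigma/n+\ep$, which tends to $0$ with $\delta$.
So $\mcg$ is compact, and $S_\ep$ is attained by some $f \ge 0$ vanishing outside $\Omega$.
The Euler-Lagrange equation is $\mcg(\mcg f)^{p_\ep} = cf^{1/q_\ep}$.
As $p_\ep q_\ep>1$, we may normalize $f$ so that $c=1$, and then $(f^{1/q_\ep},\mcg f)$ is a solution.

For any solution, the symmetry of $G$ gives $\int u^{q_\ep+1} = \int v^{p_\ep+1}$.
Hence $Q_\ep(u^{q_\ep}) = (\int u^{q_\ep+1})^{2s/n-\ep}$, and the energy is minimal exactly when $u^{q_\ep}$ attains $S_\ep$.

Suppose that $f = u^{q_\ep} \in L^{1/t}$ with $t \le 1/r_\ep$, and let $t' = q_\ep(p_\ep(t-2s/n)-2s/n)$. Then $t' \le t-q_\ep m_\ep\ep$.
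If $t'>0$, two applications of the HLS inequality give $f \in L^{1/t'}$.
If $t' \le 0$, they give $f \in L^\tau$ for all finite $\tau$, because $\Omega$ is bounded.
The second alternative occurs after finitely many steps, so $v$ and $u$ are bounded.
Their continuity follows from Lemma \ref{lem-green} (3).

Finally, let $0 \le w \in C_c^\infty(\R^n)$ be nonzero and $\xi \in \Omega$.
By Lemma \ref{lem-green} (3), $\lambda^{-\beta}(\mcg w_{\lambda,\xi})(\xi+\lambda^{-1}\cdot) \to Iw$ pointwise as $\lambda \to \infty$.
Letting $\ep \to 0$ and then $\lambda \to \infty$ in $S_\ep \le Q_\ep(w_{\lambda,\xi})$, we get $\limsup S_\ep \le \|w\|_r/\|Iw\|_m$ by Fatou's lemma.
The infimum of the right-hand side is $S$.
\end{proof}

Let $w_\ep = \tu_\ep^{q_\ep}$ and $\Omega_\ep = \lambda_\ep(\Omega-x_\ep)$. Since $G \le K$, a change of variables gives
\begin{equation}\label{eq-sub}
0 \le w_\ep \le 1, \quad \tv_\ep \le Iw_\ep, \quad \tu_\ep \le I\tv_\ep^{p_\ep} \quad \text{in } \R^n,
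\end{equation}
\begin{equation}\label{eq-mass}
\int w_\ep^{r_\ep} = \int\tv_\ep^{m_\ep} = \lambda_\ep^{-\frac{n^2\ep}{2s-n\ep}}M_\ep.
\end{equation}

\begin{lem}\label{lem-profile}
Every sequence $\ep \to 0$ has a subsequence along which $x_\ep \to x_0 \in \overline\Omega$, $\lambda_\ep \to \infty$, $\lambda_\ep^\ep \to 1$,
\[w_\ep \to U^q \text{ a.e.} \quad \text{and} \quad \int w_\ep^{r_\ep} \to \int U^{q+1} = M.\]
Here $U$ and $V = IU^q$ are positive, bounded and radially nonincreasing, $U = IV^p$ and $U(0)=1$.
\end{lem}
\begin{proof}
The equations give $\|u_\ep\|_\infty \le C\|u_\ep\|_\infty^{p_\ep q_\ep}$, so $\lambda_\ep \ge c$.
By \eqref{eq-mass} and Lemma \ref{lem-exist}, $\limsup\int w_\ep^{r_\ep} \le M$.
Pass to a subsequence such that $x_\ep \to x_0$ and $w_\ep \to W$ weakly-$*$ in $L^\infty$.
For each $t>r$, we have $w_\ep^t \le w_\ep^{r_\ep}$ when $\ep$ is small.
Weak lower semicontinuity, followed by $t\downarrow r$, yields
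\begin{equation}\label{eq-Y}
Y := \int W^r \le \liminf\int w_\ep^{r_\ep} \le \limsup \int w_\ep^{r_\ep} \le M.
\end{equation}

If $F$ stays bounded in $L^\infty\cap L^t$ for some $1<t<n/(2s)$, then $IF$ stays bounded, and $\int_{|x-y|>R}K(x-y)F(y)dy$ is uniformly small for large $R$.
This applies to $F=w_\ep$, since $r<n/(2s)$.
By the HLS inequality it also applies to $F=(Iw_\ep)^{p_\ep}$, since $m/p<n/(2s)$.
Therefore
\[Iw_\ep \to V := IW \quad \text{and} \quad I(Iw_\ep)^{p_\ep} \to U := IV^p\]
pointwise and boundedly, and $U$ is continuous.
From \eqref{eq-sub} and $\tu_\ep(0) \ge 1-\ep$ we get $W \le U^q$ a.e. and $U(0) \ge 1$. In particular $Y>0$, and
\begin{equation}\label{eq-Y2}
Y \le \int WU = \int(IW)^m \le S^{-m}Y^{m/r}.
\end{equation}
This means $Y \ge M$. Thus all inequalities in \eqref{eq-Y} and \eqref{eq-Y2} are equalities, and \eqref{eq-mass} forces $\lambda_\ep^\ep \to 1$.

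In particular, $W$ attains $S$.
Its Euler-Lagrange equation is $U = cW^{1/q}$, and $c=1$ because $Y = \int WU$.
So $W=U^q$ is positive on $\R^n$, which forces $\lambda_\ep \to \infty$. Also $U(0)=1=\max U$, as $W \le 1$.
By \cite[Theorem 2.3]{Li}, a nonnegative HLS extremal is radially nonincreasing about some point.
The same is then true of $V$ and $U$. Since $U=IV^p$ has a strict maximum at this point, it is the origin.

Lastly, $(w_\ep-W)_+ \to 0$ a.e. by \eqref{eq-sub}.
Together with the weak-$*$ convergence, this gives $w_\ep \to W$ in $L^1_{\rm loc}$, hence a.e. along a subsequence.
\end{proof}

\section{Global Bounds for Rescaled Solutions}\label{sec-decay}
From now on we work along the subsequence of Lemma \ref{lem-profile}, and we fix $\gamma \in (n,q\kappa)$.
\begin{prop}\label{prop-decay}
There is $C>0$ such that for small $\ep$,
\[w_\ep \le C\la x\ra^{-\gamma}, \quad \tv_\ep \le C\la x\ra^{-\sigma} \quad \text{and} \quad \tu_\ep \le C\la x\ra^{-\kappa}\log^\iota(2+|x|) \quad \text{in } \R^n.\]
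Moreover, $(U,V) \in \mcb$ and $(\tu_\ep,\tv_\ep) \to (U,V)$ in $L^{q+1}\times L^{p+1}$.
\end{prop}

As in \cite{CK2}, we handle $p<1$ by regarding the system as one equation of degree $pq>1$.
For $f \ge 0$, let $Nf = (I(If)^p)^q$.
The map $N$ is monotone and satisfies $N(f_1+f_2) \le C(Nf_1+Nf_2)$.
We only need its behavior at the two ends of the Lebesgue scale.
\begin{lem}\label{lem-N}
For $t=1$ and $t=\infty$, we have $\|Nf\|_t \le C\|f\|_t\,\|f\|_r^{pq-1}$.
\end{lem}
\begin{proof}
Let $t=1$, and define $t_1 \in (1,r)$ by $1/t_1 = 1/(pq)+(1-1/(pq))/r$.
If $1/t_2 = 1/t_1-2s/n$, then $p/t_2 = 1/q+2s/n \in (0,1)$.
The HLS inequality, used twice, and H\"older's inequality give
\[\|Nf\|_1 \le C\|If\|_{t_2}^{pq} \le C\|f\|_{t_1}^{pq} \le C\|f\|_1\|f\|_r^{pq-1}.\]
Let $t=\infty$. Both sides scale in the same way under dilations and under multiplication by constants.
So we may assume $\|f\|_\infty=\|f\|_r=1$.
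Then $If$ is bounded in $L^m\cap L^\infty$, and $I(If)^p$ is bounded because $m/p<n/(2s)$.
\end{proof}

\begin{lem}\label{lem-decay}
Given $C_0>0$, there is $\eta>0$ with the following property.
Suppose that $0 \le w \le 1$ has bounded support, $R \ge 1$, and
\[w \le C_0Nw+C_0\la x\ra^{-\gamma} \text{ in } \R^n, \quad \|w\|_{L^r(\{|x|>R\})} \le \eta.\]
Then $w \le C\la x\ra^{-\gamma}$, where $C$ depends only on $n,s,p,\gamma,C_0$ and $R$.
\end{lem}
\begin{proof}
Split $w$ into its parts inside and outside $B(0,R)$. Lemma \ref{lem-N} gives
\[\|w\|_1 \le C_R+C\eta^{pq-1}\|w\|_1,\]
with $C$ independent of $R$. For small $\eta$ we obtain $\|w\|_1 \le 2C_R$.
By the HLS inequality, $Iw$ is then bounded in $L^t$ for each $t \in (n/\sigma,\infty)$.

Let $\Theta = \sup_y\la y\ra^\gamma w(y)$, which is finite, and let $\rho = |x| \ge 2R$.
Write $w = w'+w''$ with $w' = w\chi_{B(x,\rho/2)}$. By Lemma \ref{lem-N},
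\[Nw'(x) \le C\eta^{pq-1}\Theta\la x\ra^{-\gamma},\]
again with $C$ independent of $R$.
On $B(x,\rho/4)$ we have $Iw'' \le C_R\rho^{-\sigma}$.
As $t\downarrow\max\{p,n/\sigma\}$, the number $np/t-2s$ increases to $\kappa>\gamma/q$.
So we can choose $t>\max\{p,n/\sigma\}$ with $np/t-2s = \gamma/q$.
Applying H\"older's inequality outside $B(x,\rho/4)$, we find
\[I(Iw'')^p(x) \le C_R\rho^{2s-\sigma p}+C\rho^{2s-np/t}\|Iw\|_t^p \le C_R\rho^{-\gamma/q}.\]
Thus $Nw''(x) \le C_R\rho^{-\gamma}$.
Since $w \le 1$ on $B(0,2R)$, we conclude that $\Theta \le C_R+C\eta^{pq-1}\Theta$.
This proves the lemma if $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-decay}]
Since $\lambda_\ep^\ep \to 1$ and $p_\ep = p+O(\ep)$, for each fixed $\ell>0$ we have
\begin{equation}\label{eq-swap}
t^{p_\ep} = (1+o(1))t^p+O(\lambda_\ep^{-\ell}) \quad \text{uniformly for } 0 \le t \le \lambda_\ep^\ell.
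\end{equation}
To see this, treat separately the cases $t \ge \lambda_\ep^{-2\ell/p}$ and $t<\lambda_\ep^{-2\ell/p}$.
The same holds for $q_\ep$, $r_\ep$ and $m_\ep$.

The functions $\tu_\ep$ and $\tv_\ep$ are uniformly bounded and vanish outside $\Omega_\ep \subset B(0,C\lambda_\ep)$.
Taking $\ell$ large, we deduce from \eqref{eq-sub} and \eqref{eq-swap} that
\[w_\ep \le C_0Nw_\ep+C_0\la x\ra^{-\gamma} \quad \text{and} \quad \int_{|x|>R}w_\ep^r \le 2\int_{|x|>R}w_\ep^{r_\ep}+o(1).\]
By Lemma \ref{lem-profile}, the last integral tends to $\int_{|x|>R}U^{q+1}$, which is small for large $R$.
Hence Lemma \ref{lem-decay} gives $w_\ep \le C\la x\ra^{-\gamma}$, and so $(U,V) \in \mcb$.
It follows that $\tv_\ep \le Iw_\ep \le C\la x\ra^{-\sigma}$ and $\tv_\ep^{p_\ep} \le C\la x\ra^{-\sigma p}$.
The bound for $\tu_\ep$ is the standard estimate of $I(\la\cdot\ra^{-\sigma p})$.

By dominated convergence, $\tu_\ep \to U$ in $L^{q+1}$ and $Iw_\ep \to V$ in $L^m$.
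Also $\int\tv_\ep^m \to M$ by \eqref{eq-mass} and \eqref{eq-swap}. Therefore
\begin{equation}\label{eq-D0}
\|Iw_\ep-\tv_\ep\|_m^m \le \int\left[(Iw_\ep)^m-\tv_\ep^m\right] \to 0,
\end{equation}
and $\tv_\ep \to V$ in $L^m$.
\end{proof}

\section{Proof of Theorem \ref{thm-1}}\label{sec-thm1}
For $f \ge 0$ and $\lambda>1$, set
\[\mcd(f) = \int\left[(If)^m-(\mcg f)^m\right] \quad \text{and} \quad \omega(\lambda) = \lambda^{-\kappa}(\kappa\log\lambda)^\iota.\]
We call $f_j = (w_j)_{\lambda_j,\xi_j}$ a {\it concentrating sequence} with data $\xi \in \R^n$ and $(U,V) \in \mcb$ if
\[\lambda_j \to \infty, \quad \xi_j \to \xi, \quad w_j \to U^q \text{ a.e.} \quad \text{and} \quad 0 \le w_j \le \bar w,\]
where $\bar w$ is bounded, integrable and radially nonincreasing.
There are two examples. One is $(U^q)_{\lambda_j,\xi}$.
The other, by Proposition \ref{prop-decay}, is
\[f_\ep := (w_\ep)_{\lambda_\ep,x_\ep} = \lambda_\ep^{O(\ep)}u_\ep^{q_\ep},\]
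where the factor $\lambda_\ep^{O(\ep)} = 1+o(1)$ is a constant.

For a concentrating sequence, $\lambda_j^\alpha f_j \to A\delta_\xi$ weakly and $Iw_j \to V$ pointwise. Moreover, for large $j$,
\begin{equation}\label{eq-tail}
c\la x\ra^{-\sigma} \le Iw_j(x) \le C\la x\ra^{-\sigma}, \quad \text{and} \quad |x|^\sigma Iw_j(x) \to gA \text{ as } |x|,\,j \to \infty.
\end{equation}
The lower bound comes from the integral over $B(0,1)$.
For the rest, fix a small $\eta>0$.
The ball $|y-x| \le |x|/2$ contributes $o(|x|^{-\sigma})$ to $Iw_j(x)$, because $\bar w(y) = o(|y|^{-n})$.
The rest of $\{|y|>\eta|x|\}$ contributes at most $C|x|^{-\sigma}\int_{|y|>\eta|x|}\bar w$.
The ball $|y| \le \eta|x|$ contributes $(gA+O(\eta)+o(1))|x|^{-\sigma}$.

From \eqref{eq-tail} we obtain
\begin{equation}\label{eq-If}
\lambda_j^\alpha If_j(x) \le C|x-\xi_j|^{-\sigma} \quad \text{and} \quad \lambda_j^\alpha If_j(x) \to AK(x-\xi) \quad \text{for } x \ne \xi.
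\end{equation}
If $p \ge n/\sigma$, then a change of variables and \eqref{eq-tail} also give, for each fixed $\rho>0$,
\begin{equation}\label{eq-B}
\int_{B(\xi,\rho)}(If_j)^p = (B+o(1))\lambda_j^{-\beta}(\sigma\log\lambda_j)^\iota = (B+o(1))\lambda_j^\alpha\omega(\lambda_j).
\end{equation}

\subsection{The effect of the domain}
\begin{prop}\label{prop-D}
Every concentrating sequence satisfies
\[\liminf_{j \to \infty}\frac{\mcd(f_j)}{\omega(\lambda_j)} \ge mMb\,\mcr(\xi).\]
If $f_j = (U^q)_{\lambda_j,\xi}$ and $\mcr(\xi)<\infty$, then $\mcd(f_j)/\omega(\lambda_j) \to mMb\,\mcr(\xi)$.
\end{prop}
\begin{proof}
\textsc{Case 1.} Suppose that $p<n/\sigma$, so that $\omega(\lambda) = \lambda^{-\alpha m}$ and $mMb = A^m$.
By lower semicontinuity, $\liminf\lambda_j^\alpha\mch f_j(x) \ge AH(x,\xi)$.
With \eqref{eq-If}, this gives $\limsup\lambda_j^\alpha\mcg f_j(x) \le AG(x,\xi)$ for $x \ne \xi$.
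The lower bound now follows from Fatou's lemma.

Let $f_j = (U^q)_{\lambda_j,\xi}$. By Lemma \ref{lem-mean} (1), $\lambda_j^\alpha\mcg f_j \to AG(\cdot,\xi)$ a.e.
The same lemma, \eqref{eq-If} and \eqref{eq-elem} show that for a.e. $x$,
\[\lambda_j^{\alpha m}\left[(If_j)^m-(\mcg f_j)^m\right](x) \le CK(x-\xi)^pH(x,\xi) \le C\left[K(x-\xi)^m-G(x,\xi)^m\right].\]
So the dominated convergence theorem applies when $\mcr(\xi)<\infty$.

\medskip\noindent\textsc{Case 2.} Suppose that $p \ge n/\sigma$, so that $Mb=AB$.
Fix $0<\ell<H(\xi,\xi)$ and $0<\eta<1$.
Choose $\rho>0$ so small that $H \ge \ell$ on $B(\xi,\rho)\times B(\xi,\rho)$ and $\ell \le \eta g(2\rho)^{-\sigma}$.
Put
\[y_j = \ell\int_{B(\xi,\rho)}f_j = (\ell A+o(1))\lambda_j^{-\alpha}.\]
On $B(\xi,\rho)$ we have $y_j \le \mch f_j$ and $y_j \le \eta If_j$, whence
\[(If_j)^m-(\mcg f_j)^m \ge (If_j)^m-(If_j-y_j)^m \ge m(1-\eta)^p(If_j)^py_j.\]
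We integrate over $B(\xi,\rho)$, use \eqref{eq-B}, and let $\eta \to 0$ and $\ell \to H(\xi,\xi)$. This gives the lower bound.

Let $f_j = (U^q)_{\lambda_j,\xi}$. By \eqref{eq-elem} and \eqref{eq-If},
\[\mcd(f_j) \le m\int_{B(\xi,1)}(If_j)^p\,\mch f_j+C\lambda_j^{-\alpha m}, \quad \text{where } \lambda_j^{-\alpha m} = o(\omega(\lambda_j)).\]
The functions $f_j$ and $(If_j)^p\chi_{B(\xi,1)}$ are radially nonincreasing about $\xi$.
Divided by their integrals, they converge to $\delta_\xi$; for the second one, this is because the right-hand side of \eqref{eq-B} does not depend on $\rho$.
By Lemma \ref{lem-mean} (2), the first term is $mAB(H(\xi,\xi)+o(1))\omega(\lambda_j)$.
\end{proof}

\subsection{Expansion of the quotient}
\begin{lem}\label{lem-exp}
Let $f_j$ be a concentrating sequence with $\mcd(f_j) \to 0$, and let $\ep_j \to 0+$. Then
\[\log Q_{\ep_j}(f_j) = \log\frac{\|w_j\|_r}{\|Iw_j\|_m}+\ep_j\left(n\log\lambda_j+\mce+o(1)\right)+(1+o(1))\frac{\mcd(f_j)}{mM}.\]
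\end{lem}
\begin{proof}
Write $\mcg f_j = \lambda_j^\beta z_j(\lambda_j(\cdot-\xi_j))$.
Then $0 \le z_j \le Iw_j \le C\la x\ra^{-\sigma}$ and $\mcd(f_j) = \|Iw_j\|_m^m-\|z_j\|_m^m$.
As in \eqref{eq-D0}, $z_j \to V$ in $L^m$. Thus
\[\log\|z_j\|_m = \log\|Iw_j\|_m-(1+o(1))\frac{\mcd(f_j)}{mM}.\]
By \eqref{eq-pq}, $1/r_\ep = 1/r-(1-\zeta)\ep$ and $1/m_\ep = 1/m+\zeta\ep$. Scaling therefore gives
\[Q_{\ep_j}(f_j) = \lambda_j^{n\ep_j}\,\frac{\|w_j\|_{r_{\ep_j}}}{\|z_j\|_{m_{\ep_j}}}.\]
Now we use the identity
\[\frac{d}{dt}\log\|F\|_{1/t} = -\int P\log P, \quad \text{where } P = \frac{F^{1/t}}{\int F^{1/t}}.\]
For exponents $\tau$ near $r$, the function $w_j^\tau(1+|\log w_j|)$ is bounded by $C\bar w$.
For $\tau$ near $m>n/\sigma$, the function $z_j^\tau(1+|\log z_j|)$ is bounded by $C\la x\ra^{-n-c}$.
The mean value theorem and dominated convergence yield
\[\log\frac{\|w_j\|_{r_{\ep_j}}}{\|w_j\|_r}-\log\frac{\|z_j\|_{m_{\ep_j}}}{\|z_j\|_m} = \ep_j(\mce+o(1)).\]
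The lemma follows from these formulas.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
For $t>0$, $\xi \in \R^n$ and $(U,V) \in \mcb$, define
\[\Psi(t,\xi,U,V) = \mce+n\log t+\frac n\kappa\,b\,\mcr(\xi)\,t^{-\kappa}.\]
If $\mcr(\xi)<\infty$, the minimum in $t$ is attained only at $t^\kappa = b\mcr(\xi)$. Hence
\[\Psi_* := \inf\Psi = \frac n\kappa\left[\log(b_*\mcr_*)+1\right].\]
We have $\Psi_*<\infty$, because $\mcb \ne \emptyset$ by Proposition \ref{prop-decay}. Let
\[Z_\ep = \frac1\ep\log\frac{S_\ep}{S}-n\log\Lambda_\ep.\]
The choice of $\Lambda_\ep$ ensures that $\omega(t\Lambda_\ep) = (1+o(1))\,t^{-\kappa}n\ep/\kappa$, locally uniformly in $t>0$.

\medskip\noindent\textbf{Step 1.}
Take any $t>0$, any bubble, and any $\xi$ with $\mcr(\xi)<\infty$.
We test $S_\ep$ with $(U^q)_{t\Lambda_\ep,\xi}$.
Since $U^q$ attains $S$, Proposition \ref{prop-D} and Lemma \ref{lem-exp} give $\limsup Z_\ep \le \Psi(t,\xi,U,V)$. Thus
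\begin{equation}\label{eq-upper}
\limsup_{\ep \to 0}Z_\ep \le \Psi_*.
\end{equation}

\noindent\textbf{Step 2.}
Consider the subsequence of Lemma \ref{lem-profile}, with its limits $x_0$ and $(U,V)$, and put $t_\ep = \lambda_\ep/\Lambda_\ep$.
We have $S_\ep = Q_\ep(f_\ep)$ by Lemma \ref{lem-exist}, $\mcd(f_\ep) \to 0$ by \eqref{eq-D0}, and $\|w_\ep\|_r \ge S\|Iw_\ep\|_m$ by the HLS inequality.
So Lemma \ref{lem-exp} gives
\begin{equation}\label{eq-lower}
Z_\ep \ge \mce+n\log t_\ep+(1+o(1))\frac{\mcd(f_\ep)}{mM\ep}+o(1).
\end{equation}
By Proposition \ref{prop-D}, for every $0<\ell<b\mcr(x_0)$ and all small $\ep$,
\begin{equation}\label{eq-lower2}
\frac{\mcd(f_\ep)}{mM\ep} \ge \frac{n\ell}{\kappa}\,\frac{\omega(\lambda_\ep)}{\omega(\Lambda_\ep)}.
\end{equation}
In view of \eqref{eq-upper} and \eqref{eq-lower}, $t_\ep$ is bounded above.
The function $\lambda^{\kappa/2}\omega(\lambda)$ decreases for large $\lambda$, so $\omega(\lambda_\ep)/\omega(\Lambda_\ep) \ge t_\ep^{-\kappa/2}$ whenever $t_\ep \le 1$.
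Hence $t_\ep$ is also bounded away from $0$. Returning to \eqref{eq-lower}, we see that
\begin{equation}\label{eq-Dbound}
\mcd(f_\ep) \le C\ep \le C\omega(\lambda_\ep).
\end{equation}

\noindent\textbf{Step 3.}
Along any further subsequence with $t_\ep \to t_0 \in (0,\infty)$, \eqref{eq-upper}--\eqref{eq-lower2} show that
\[\Psi(t_0,x_0,U,V) \le \liminf Z_\ep \le \limsup Z_\ep \le \Psi_*.\]
Consequently $(t_0,x_0,U,V)$ minimizes $\Psi$.
This means that $\mcr(x_0) = \mcr_*$, that $(U,V)$ attains $b_*$ (so $b_*>0$), and that $t_0^\kappa = b\mcr_*$.
Therefore
\begin{equation}\label{eq-rate2}
(\lambda_\ep/\Lambda_\ep)^\kappa \to b\mcr_*.
\end{equation}
Since $\|u_\ep\|_\infty = \lambda_\ep^{\alpha+O(\ep)} = (1+o(1))\lambda_\ep^\alpha$, this proves (2).
Every sequence $\ep \to 0$ has a subsequence along which $Z_\ep \to \Psi_*$, which proves (1).
Assertion (3) follows from Lemma \ref{lem-robin}.
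\end{proof}

\section{Limits of Solutions away from the Singularity}\label{sec-thm2}
If $x_0 \in \Omega$, Theorem \ref{thm-2} can be read off from Proposition \ref{prop-decay} and the continuity of $H$.
To include $x_0 \in \pa\Omega$, we combine \eqref{eq-Dbound} with the following lemma, proved in Appendix \ref{app}.
\begin{lem}\label{lem-far}
Let $\mu_j \ge 0$ be bounded functions vanishing outside $\Omega$, and $x_0 \in \overline\Omega$.
Assume that $\int\mu_j \to 1$, that $\mu_j \to 0$ uniformly outside each ball centered at $x_0$, and that
\begin{equation}\label{eq-far}
\lim_{\rho \to 0}\ \limsup_{j \to \infty}\ \rho^\sigma\inf_{B(x_0,\rho)}\mch\mu_j = 0.
\end{equation}
Then $\mcg\mu_j \to G(\cdot,x_0)$ locally uniformly in $\Omega\setminus\{x_0\}$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm-2}]
We abbreviate $\lambda = \lambda_\ep$, $\omega = \omega(\lambda_\ep)$ and $f = f_\ep$. By \eqref{eq-elem} and \eqref{eq-Dbound},
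\begin{equation}\label{eq-key}
\int(If)^p\,\mch f \le C\omega.
\end{equation}
Also $v_\ep = (1+o(1))\mcg f$ in $\Omega$. Hence \eqref{eq-swap} gives, for every fixed $\ell$ and uniformly in $\Omega$,
\begin{equation}\label{eq-uv}
v_\ep^{p_\ep} = (1+o(1))(\mcg f)^p+O(\lambda^{-\ell}) \quad \text{and} \quad u_\ep = (1+o(1))\,\mcg(\mcg f)^p+O(\lambda^{-\ell}).
\end{equation}

We first treat $v_\ep$.
Let $\mu_\ep = \lambda^\alpha f/A$. Then $\int\mu_\ep \to 1$ and $\mu_\ep \le C\lambda^{n-\gamma}|x-x_\ep|^{-\gamma}$.
For fixed $\rho>0$ and small $\ep$,
\[\int_{B(x_0,\rho)}(If)^p \ge c\rho^{\sigma-\kappa}\lambda^\alpha\omega,\]
with $c$ independent of $\rho$.
This follows from \eqref{eq-B} if $p \ge n/\sigma$, and from \eqref{eq-If} and Fatou's lemma if $p<n/\sigma$.
By \eqref{eq-key}, $\rho^\sigma\inf_{B(x_0,\rho)}\mch\mu_\ep \le C\rho^\kappa$. So Lemma \ref{lem-far} gives
\begin{equation}\label{eq-vlim}
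\lambda^\alpha\mcg f \to AG(\cdot,x_0) \quad \text{locally uniformly in } \Omega\setminus\{x_0\},
\end{equation}
which is the assertion on $v_\ep$. We turn to $u_\ep$.

\medskip\noindent\textsc{Case 1.} Suppose that $p<n/\sigma$.
By \eqref{eq-If} and \eqref{eq-vlim}, $(\lambda^\alpha\mcg f)^p \to A^pG(\cdot,x_0)^p$ in $L^1(\Omega)$ and locally uniformly in $\Omega\setminus\{x_0\}$.
Since $G \le K$, we may apply $\mcg$ and obtain locally uniform convergence in $\Omega\setminus\{x_0\}$.
The result follows from \eqref{eq-uv}.

\medskip\noindent\textsc{Case 2.} Suppose that $p \ge n/\sigma$, and let $\nu_\ep = (\mcg f)^p\chi_\Omega/(B\lambda^\alpha\omega)$.
By \eqref{eq-If} and $\lambda^{-\alpha m} = o(\omega)$, we have $\nu_\ep \to 0$ uniformly outside each ball centered at $x_0$.
For small $\ep$, we have $If \ge c\rho^{-\sigma}\lambda^{-\alpha}$ on $B(x_0,\rho)$. As $p>1$, it follows that
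\[0 \le (If)^p-(\mcg f)^p \le p(If)^{p-1}\mch f \le C\rho^\sigma\lambda^\alpha(If)^p\,\mch f \quad \text{on } B(x_0,\rho).\]
Using \eqref{eq-B} and \eqref{eq-key}, and letting $\ep \to 0$ and then $\rho \to 0$, we get $\int\nu_\ep \to 1$.
Furthermore,
\[\int\mu_\ep\,\mch\nu_\ep = \int\nu_\ep\,\mch\mu_\ep \le C\]
by \eqref{eq-key}. So $\limsup_{\ep \to 0}\inf_{B(x_0,\rho)}\mch\nu_\ep \le C$ for every $\rho$, and \eqref{eq-far} holds.
The result follows from Lemma \ref{lem-far} and \eqref{eq-uv}, since $\lambda^\alpha\omega = \lambda^{-\beta}(\sigma\log\lambda)^\iota$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-mass}]
It suffices to argue along the subsequences above. By \eqref{eq-rate2},
\[b\mcr_*\omega(\lambda_\ep) = (1+o(1))\,n\ep/\kappa \quad \text{and} \quad \kappa\log\lambda_\ep = (1+o(1))|\log\ep|.\]
We have $\int u_\ep^{q_\ep} = (A+o(1))\lambda_\ep^{-\alpha}$.
If $p>n/\sigma$, then $\int v_\ep^{p_\ep} = (B+o(1))\lambda_\ep^{-\beta}$ by Case 2 above.
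If $p \le n/\sigma$, then $\kappa = \alpha m$.
Inserting the definition of $b$ gives the three limits.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-single}]
Take $p=q$ and $\zeta=1/2$, and choose $\ep$ so that $p_\ep = q_\ep = q-\delta$. Then $\ep = (1+o(1))\sigma^2\delta/(2n^2)$.
Since $\mcg$ is positive semidefinite and $m_\ep$ is conjugate to $r_\ep$, we have $S_\ep^{-1} = \max_f\|f\|_{r_\ep}^{-2}\int f\,\mcg f$.
A nonnegative maximizer yields a solution $(u,u)$ to \eqref{eq-main} of minimal energy.
Hence $(u_\delta,u_\delta)$ has minimal energy as well.
By \cite[Theorem 3.1]{Li}, the extremals are multiples of translates and dilates of $(1+|x|^2)^{-(n+2s)/2}$. So $\mcb$ consists of a single pair, with $U=V$.
Now apply \eqref{eq-rate} with $\kappa = \sigma = 2\alpha$ and $b = A^2/M$.
\end{proof}

\appendix
\section{Two Lemmas on Green's Function}\label{app}
\begin{proof}[Proof of Lemma \ref{lem-mean}]
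We begin with (2). The function $\varphi_\rho = \rho^{-a}\int_{\rho^a}^{2\rho^a}h_\delta\,d\delta$ is a probability density, and $\varphi_\rho \ge c\rho^{-n}\chi_{B(0,\rho)}$.
Let $0<\rho' \le \rho$. By \eqref{eq-super},
\[(\varphi_\rho\circ H\circ\varphi_{\rho'})(\xi,\xi) \le \frac{1}{\Gamma(\theta)}\int_0^\infty\psi(t)\,d_t(\xi,\xi)\,dt,\]
where $\psi(t)$ is the mean of $(t-\delta-\delta')^{\theta-1}\chi_{\{t>\delta+\delta'\}}$ over $\delta \in (\rho^a,2\rho^a)$ and $\delta' \in (\rho'^a,2\rho'^a)$.

We claim that $\psi(t) \le Ct^{\theta-1}$. This is clear if $\theta \ge 1$ or $t \ge 8\rho^a$.
Otherwise, integrating first in $\delta$ gives $\psi(t) \le C\rho^{a(\theta-1)} \le Ct^{\theta-1}$.
Moreover, $\psi(t) \to t^{\theta-1}$ as $\rho \to 0$.
So the mean of $H$ against $\varphi_\rho(x-\xi)\varphi_{\rho'}(y-\xi)$ is at most $CH(\xi,\xi)$, and its upper limit as $\rho \to 0$ is at most $H(\xi,\xi)$.

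The function $(H(\xi,\xi)-H)_+$ is bounded, and it tends to $0$ at $(\xi,\xi)$ by lower semicontinuity. Hence its mean tends to $0$.
It follows that the mean of $|H-H(\xi,\xi)|$ is bounded and tends to $0$.
By the lower bound on $\varphi_\rho$ and the symmetry of $H$, the mean of $|H-H(\xi,\xi)|$ over $B(\xi,\rho)\times B(\xi,\rho')$ is bounded for all $\rho,\rho'>0$, and tends to $0$ as $\rho,\rho' \to 0$.

By the layer cake formula,
\[\mu_j = \int_0^\infty|B(\xi,\rho)|^{-1}\chi_{B(\xi,\rho)}\,d\pi_j(\rho)\]
for a probability measure $\pi_j$ on $(0,\infty)$.
Since $(1-2^{-n})\pi_j([\rho,\infty)) \le \int_{|x-\xi|>\rho/2}\mu_j$, the measures $\pi_j$ concentrate at $0$.
The same holds for $\nu_j$, and (2) follows.

For (1), let $x \ne \xi$ be in $\Omega$ or regular, as almost every $x$ is. Then $H(x,\xi)<\infty$.
We repeat the argument for the function $H(x,\cdot)$, with \eqref{eq-super1} in place of \eqref{eq-super} and with $\delta'=0$.
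It shows that the means of $H(x,\cdot)$ over $B(\xi,\rho)$ are at most $CH(x,\xi)$, with $C$ independent of $x$, and tend to $H(x,\xi)$ as $\rho \to 0$.
Integration against $\pi_j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-far}]
The assumptions imply that $I\mu_j \to K(\cdot-x_0)$ locally uniformly in $\Omega\setminus\{x_0\}$.
The functions $\mch\mu_j$ are equicontinuous on compact subsets of $\Omega$, and $\liminf\mch\mu_j(x) \ge H(x,x_0)$, by Lemma \ref{lem-green}.
It therefore suffices to show that $\liminf\mcg\mu_j(x) \ge G(x,x_0)$ for $x \in \Omega$.
By Fatou's lemma, this reduces to
\begin{equation}\label{eq-goal}
\liminf_{j \to \infty}\int k_t(x,y)\mu_j(y)\,dy \ge k_t(x,x_0) \quad \text{for } x \in \Omega \text{ and } t>0.
\end{equation}

Let $\delta = \rho^a<t/2$ and $e_\delta(y) = \int d_\delta(y,z)dz \le 1$. For $y \in \Omega$, the semigroup property gives
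\[k_t(x,y) = (k_{t-\delta}\circ h_\delta)(x,y)-(k_{t-\delta}\circ d_\delta)(x,y) \ge (k_{t-\delta}\circ h_\delta)(x,y)-h_{t/2}(0)\,e_\delta(y).\]
The first term on the right is continuous in $y \in \R^n$.
By \eqref{eq-super1}, its value at $y=x_0$ is at least $k_t(x,x_0)$.
Thus \eqref{eq-goal} follows once we prove
\begin{equation}\label{eq-exit}
\lim_{\delta \to 0}\ \limsup_{j \to \infty}\int e_\delta\,\mu_j = 0.
\end{equation}

Let $R>1$, $y \in \Omega\cap B(x_0,\rho)$, $x' \in B(x_0,\rho)$ and $\tau \in [\delta,2\delta]$.
If $|z-y| \le R\rho$, then $h_\tau(z-x') \ge c_R\rho^{-n}$. So \eqref{eq-super1} yields
\[\int_{|z-y| \le R\rho}d_\delta(y,z)\,dz \le C_R\rho^n(d_\delta\circ h_\tau)(y,x') \le C_R\rho^nd_{\delta+\tau}(y,x').\]
We multiply by $(\delta+\tau)^{\theta-1}$ and integrate over $\tau \in [\delta,2\delta]$.
This bounds the left-hand side by $C_R\rho^n\delta^{-\theta}H(y,x') = C_R\rho^\sigma H(y,x')$.
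For $|z-y|>R\rho$ we use $d_\delta \le h_\delta$. Hence
\[\limsup_{j \to \infty}\int e_\delta\,\mu_j \le \int_{|z|>R}h_1(z)\,dz+C_R\limsup_{j \to \infty}\rho^\sigma\inf_{B(x_0,\rho)}\mch\mu_j.\]
Letting $\rho \to 0$ with the help of \eqref{eq-far}, and then $R \to \infty$, we obtain \eqref{eq-exit}.
\end{proof}

\end{document}
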